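# Exact limits on the orthorhombic mixing of s- and d-wave gap components in YBa₂Cu₃O₇ for arbitrary in-plane pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orthorhombic distortion of the CuO₂ planes mixes an s component into a d-wave gap. We determine, within BCS theory, all the real gaps that a pairing interaction of tetragonal symmetry can stabilize on a given distorted band. They are characterized by one inequality, which does not contain the interaction and holds at any temperature and distortion. Equality singles out momentum decoupling, which therefore gives the largest possible mixing in the direction of the band anisotropy. Sharp limits follow for the gap anisotropy, the penetration depth and the c-axis Josephson current. In a saddle-point model of the planes the gap ratio cannot exceed about 1.2, and the reported ratio of 1.5 is excluded for every tetragonal interaction.

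PACS numbers: 74.20.Fg, 74.20.Rp, 74.72.-h

&nbsp;

The gap of YBa₂Cu₃O₇ changes sign on the Fermi surface, but it is not a pure d wave. A Josephson current flows along the c axis into lead [1], and the penetration depth differs between the a and b directions [2]. Photoemission gives gaps of 29 and 44 meV at the two antinodes [3]. Angle-resolved tunneling gives an s admixture of about 17% [4], and phase-sensitive measurements give a gap at least 20% larger along b than along a [5]. The last two experiments also indicate that the gap is real.

Such a mixture is allowed in an orthorhombic crystal, and the question is what sets its size. One answer involves the Cu–O chains [6]. The other relies on the distortion of the planes, which has been studied in the t–J model [7] and, for other materials, in models with strain or nematic order [8,9]. These works show that the mixing grows when the s and d channels are nearly degenerate. Each of them assumes a particular interaction or a few pairing channels.

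Varelogiannis [10] proposed that the planes suffice if forward scattering dominates the pairing. In this regime, called momentum decoupling (MD), each part of the Fermi surface responds to its own density of states. Solving the gap equation numerically for two kernels, he found that a distortion of a few percent has an effect an order of magnitude larger with MD than with spin fluctuations. This leaves open whether some third interaction could do better, and whether any measured gap could rule out the planes.

We answer both questions here by treating all tetragonal interactions at once. We give a necessary and sufficient condition for a real gap to be produced by one of them, and we show that MD is its case of equality. The argument uses the stability operator familiar from the mathematical theory of the BCS functional [11], and a comparison of two solutions in the spirit of Brezis and Oswald [12]. The new step is to compare the gap with its own mirror image, which eliminates the interaction, and to prove the converse.

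We divide momentum space into finitely many cells $i$. Each cell contains its images under $k_x\to-k_x$ and $k_y\to-k_y$, and the mirror $R:k_x\leftrightarrow k_y$ permutes the cells. A cell may be a single lattice momentum with its images. It may also be a sector of the Fermi surface over which the gap and the interaction are constant. The gap equation is

$$
\Delta_i=-\sum_jV_{ij}F_j,\qquad F_i=\chi_i(|\Delta_i|)\,\Delta_i,\qquad
\chi_i(x)=\int d\xi\,N_i(\xi)\,\frac{\tanh(E/2T)}{2E},
\tag{1}
$$

where $E=\sqrt{\xi^2+x^2}$ and $N_i\ge0$ is the density of states of the cell, a delta function in the lattice case. The pair susceptibility $\chi_i(x)$ strictly decreases with $x$, while $x\chi_i(x)$ strictly increases. (At $T=0$ we exclude lattice momenta with $\xi=0$.) The $N_i$ are otherwise arbitrary. Our example will be the band of Ref. [10],

$$
\xi_{\mathbf k}=-2t[\cos k_x+(1+\beta)\cos k_y]-4t'\cos k_x\cos k_y-\mu ,
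\tag{2}
$$

with $t=0.25$ eV, $t'=-0.45t$, $\mu=-0.44$ eV and distortion $\beta\ge0$.

We call the interaction *tetragonal* if $V$ is real, symmetric and commutes with $R$. Nothing is assumed about its sign, range or strength. An energy cutoff $\Omega$ belongs to $N_i$ in the sector description, and to $V$ in the lattice description.

Two kernels will serve for comparison. The ideal MD kernel is diagonal, $V_{ij}=-v_i\delta_{ij}$. The spin-fluctuation kernel [13] is repulsive, $V_{ij}\ge0$. In its ideal hot-spot limit it couples $i$ only to $Ri$, since the vector $(\pi,\pi)$ carries a hot spot into its mirror image.

From now on a prime denotes the mirror image, $F'_i=F_{Ri}$, and $\chi_i$ without an argument means $\chi_i(|\Delta_i|)$. We put $K_i=1/\chi_i$, $F_{s,d}=(F\pm F')/2$ and $\Delta_{s,d}=(\Delta\pm\Delta')/2$. A solution is *stable* if it is a local minimum of the BCS free energy under complex variations of the gap. Define

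$$
M=\sum_i\,(K_i-K_i')\,(F_i'^2-F_i^2).
\tag{3}
$$

This number depends only on the band, the gap and the temperature. Our main result is the following.

*A real gap is a stable solution of Eq. (1) for some tetragonal interaction if and only if either $M>0$, or*

$$
\chi_i=\chi_i'\quad\text{in every cell with }\Delta_i\neq0,
\tag{4}
$$

*in which case $M=0$. If $M>0$, the interaction can be chosen so that this gap is the unique global minimum, up to a phase.*

A diagonal kernel imposes $\chi_i=1/v_i$ in each paired cell. It therefore gives Eq. (4) whenever the paired cells form a mirror-symmetric set, and we call Eq. (4) the MD condition.

To prove the result, take a trial state with gap $\Delta$. Its variational free energy is

$$
\Phi=\sum_i\big[\omega_i(|\Delta_i|)+2|\Delta_i||F_i|\big]+F^\dagger VF ,
$$

where $\omega_i$ is the free energy of the quasiparticles and $d\omega_i/d|\Delta_i|=-2|F_i|$. The differential of the bracket is $2|\Delta_i|\,d|F_i|=K_i\,d|F_i|^2$. Using $F$ as the variable, we obtain

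$$
\Phi[F]=\sum_ig_i(|F_i|^2)+F^\dagger VF,\qquad \frac{dg_i}{d|F_i|^2}=K_i .
\tag{5}
$$

Both $K_i$ and $|F_i|$ increase with $|\Delta_i|$, so $g_i$ is strictly convex. With $H=\mathrm{diag}(K)+V$, the gap equation reads $HF=0$.

Let $F$ be a real solution and $G$ any real vector. The variation $F\to F+i\epsilon G$ changes $\Phi$ by $\epsilon^2\,G\cdot HG+o(\epsilon^2)$, so stability requires $H\ge0$. Conversely, convexity gives, for every complex $\tilde F$,

$$
\Phi[\tilde F]-\Phi[F]\ge\sum_iK_i(|\tilde F_i|^2-F_i^2)+\tilde F^\dagger V\tilde F-F\cdot VF=\tilde F^\dagger H\tilde F ,
\tag{6}
$$

with equality only if $|\tilde F_i|=|F_i|$ for all $i$. A real solution is thus stable exactly when $H\ge0$, and it is then a global minimum.

Now let $V$ be tetragonal. The mirror image of $VF=-KF$ is $VF'=-K'F'$, so $HF'=(K-K')F'$. Since $F'=2F_s-F$ and $HF=0$,

$$
4\,F_s\cdot HF_s=F'\cdot HF'=\sum_i(K_i-K_i')F_i'^2=\frac M2 .
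\tag{7}
$$

Stability therefore implies $M\ge0$. If $M=0$, then $H\ge0$ forces $HF'=0$, which is Eq. (4). This proves necessity. Equation (7) also shows that $M/8$ is the stiffness against turning $d+s$ towards $d+is$.

For sufficiency, suppose first that Eq. (4) holds. The diagonal kernel with $v_i=\min(K_i,K_i')$ is tetragonal and gives $HF=0$ and $H\ge0$. Suppose next that $M>0$, so that $F_s$ and $F_d$ are both nonzero. Let $P$ project onto their orthogonal complement, and take

$$
V=\sum_{\alpha=s,d}\left[\frac{(\Delta_\alpha\cdot F_\alpha)\,F_\alpha F_\alpha^{T}}{\|F_\alpha\|^4}-\frac{\Delta_\alpha F_\alpha^{T}+F_\alpha\Delta_\alpha^{T}}{\|F_\alpha\|^2}\right]+\tau P .
\tag{8}
$$

This kernel is tetragonal and satisfies $VF_\alpha=-\Delta_\alpha$. Hence $HF=0$, and Eq. (7) applies. Every real vector can be written as $aF+bF_s+p$ with $Pp=p$. On it the quadratic form of $H$ equals

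$$
b^2M/8+2b\,F_s\cdot H_0p+p\cdot H_0p+\tau\|p\|^2 ,
$$

where $H_0$ is $H$ at $\tau=0$. For large $\tau$ this is positive unless $b=0$ and $p=0$. So $H\ge0$ with only the zero mode $F$, and Eq. (6) gives uniqueness. This completes the proof.

A violation of the criterion has a quantitative meaning. If $V$ has a mirror-odd part $V_1=(V-RVR)/2$, the same calculation gives $F'\cdot HF'=M/2-4F_s\cdot V_1F_d$. A stable gap with $M<0$ therefore requires

$$
\|V_1\|\ge\frac{|M|}{8\,\|F_s\|\,\|F_d\|}.
\tag{9}
$$

The chains, or some other source, must supply at least this much orthorhombic interaction.

We first apply the criterion to the gap anisotropy, assuming that no cell lies exactly on a node. With $x=|\Delta_i|$ and $x'=|\Delta'_i|$, define

$$
u_i=\frac12\ln\frac{x}{x'},\qquad
\eta_i=\frac14\ln\frac{\chi_i(x)\chi_i(x')}{\chi_{Ri}(x)\chi_{Ri}(x')},\qquad
\gamma_i=\frac1{4u_i}\ln\frac{\chi_i(x')\chi_{Ri}(x')}{\chi_i(x)\chi_{Ri}(x)},
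\tag{10}
$$

taking the limit when $u_i=0$. These quantities have simple meanings:

- $u$ is the mixing. Where $\Delta$ and $\Delta'$ have opposite signs, $\tanh u=\Delta_s/\Delta_d$.
- $\eta$ is the band anisotropy. For energy-independent densities of states, $\eta=\frac12\ln(N/N')$.
- $\gamma$ is an average of $-d\ln\chi/d\ln x$, so that $0<\gamma<1$. For constant $N$ at $T=0$, $\gamma\simeq1/L$ with $L=\ln(2\Omega/|\Delta|)$. Near $T_c$ it vanishes as $\Delta^2/T^2$.

The definitions give, without approximation,

$$
y\equiv\tfrac12\ln\frac{\chi}{\chi'}=\eta-\gamma u,\qquad
z\equiv\tfrac12\ln\left|\frac{F}{F'}\right|=\eta+(1-\gamma)u .
$$

Each term of Eq. (3) equals $4\sqrt{\chi\chi'}\,|\Delta\Delta'|\sinh y\,\sinh2z$. The criterion becomes

$$
\frac M8=\sum w\,(\eta-\gamma u)\,[\eta+(1-\gamma)u]\ge0,\qquad
w=\sqrt{\chi\chi'}\,|\Delta\Delta'|\,\frac{\sinh y}{y}\,\frac{\sinh 2z}{2z}>0 .
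\tag{11}
$$

The MD condition is $y=0$, that is, $u=\eta/\gamma$.

*For every tetragonal interaction,*

$$
-\sum\frac{w\,\eta^2}{1-\gamma}\ \le\ \sum w\,\eta\,u\ \le\ \sum\frac{w\,\eta^2}{\gamma}.
\tag{12}
$$

*If $\gamma\le1/2$ in all cells, then also*

$$
\sum w\gamma\,u^2\ \le\ \sum w\gamma\,(\eta/\gamma)^2 .
\tag{13}
$$

*Both upper limits are reached if and only if the MD condition holds.*

These follow by inserting in Eq. (11), in turn, the identities

$$
yz=\frac{\eta z-\gamma z^2}{1-\gamma}=\frac{\eta y-(1-\gamma)y^2}{\gamma}=\frac{\eta^2-\gamma^2u^2-(1-2\gamma)y^2}{2\gamma}.
$$

Equality in either upper limit forces $M=0$, and hence Eq. (4). The lower limit is approached by $z=\epsilon\eta$ with $\epsilon\to0^+$, for which $M>0$. For constant $N$ at $T=0$, the condition $\gamma\le1/2$ holds whenever $\Omega\ge3.7\,|\Delta|$.

For a small distortion, $w=\chi\Delta_d^2$, and $\eta$ and $\gamma$ are fixed by the band and the d component. Equation (13) then says that, among all interactions with the same d component, none produces a larger mean-square s component than MD. In particular, tuning the s and d channels to degeneracy cannot push the mixing past this limit.

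The comparison with spin fluctuations can also be made exactly. The hot-spot kernel gives $|\Delta/\Delta'|=|F'/F|$, so $u=-z$ and

$$
u_{\rm MD}=\frac\eta\gamma,\qquad u_{\rm hot\ spot}=-\frac{\eta}{2-\gamma}.
\tag{14}
$$

The second expression is the inverse gap ratio known for interband pairing [14]. The two mechanisms mix with opposite signs, and their magnitudes differ by the factor $(2-\gamma)/\gamma$. This factor is $2L-1$ at $T=0$ and grows on approaching $T_c$. It reaches an order of magnitude at weak coupling or high temperature, but not in general.

The opposite sign is not peculiar to hot spots. *If $V_{ij}\ge0$ and the s component is nonzero and of one sign, there is a cell with $\eta<0$ and $0\le u<|\eta|/(1-\gamma)$.*

To see this, choose $\Delta_s\ge0$. The equation $\Delta_s=-VF_s$ requires $F_s<0$ in some cell. There $\Delta$ and $\Delta'$ must have opposite signs, and we may label them so that $\Delta\ge-\Delta'>0$. Then $u\ge0$, while $F_s<0$ means $z<0$, which is the claim. An isotropic s component of purely repulsive origin is thus smaller than the maximum of $|\eta\Delta_d|/(1-\gamma)$. It lacks the factor $1/\gamma$ of MD, whatever the magnetic correlation length.

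Let us compare these limits with experiment. Take first an elliptical Fermi surface, for which $\eta=(\beta/2)\cos2\theta$, with $\Delta_d=\Delta_0\cos2\theta$. At $T=0$, for $\Omega\gg\Delta_0$ and to first order in $\beta$, Eq. (13) reads $\langle\Delta_s^2\rangle\le\langle(L\eta\Delta_d)^2\rangle$. Since $L|\cos2\theta|\le L_0\equiv\ln(2\Omega/\Delta_0)$,

$$
\langle\Delta_s^2\rangle^{1/2}\le\frac{\beta L_0}{2\sqrt2}\,\Delta_0 .
\tag{15}
$$

For $\beta=0.04$ and $L_0\le4$ this is below 6% of $\Delta_0$, against the 17% of Ref. [4].

The band (2) is more sensitive, because its saddle points at $(\pi,0)$ and $(0,\pi)$ lie at $\varepsilon_{x,y}=-10\ \text{meV}\mp2t\beta$. For $\beta=0.04$ these energies are $-30$ and $+10$ meV. As an illustration we keep two sectors, each with $N(\xi)=N_0\ln(W/|\xi-\varepsilon|)$ for $|\xi-\varepsilon|<W$. At $T=0$,

$$
\chi=\frac{N_0}{2}B,\qquad B=\ln^2\frac{2W}{\Delta}+\frac{\pi^2}{6}-\operatorname{arsinh}^2\frac{\varepsilon}{\Delta},
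\tag{16}
$$

where $\Delta$ is the magnitude of the gap. The correction to $B$ is of order $(\Delta^2+\varepsilon^2)/W^2$. The value at $\varepsilon=0$ follows from $\chi=N_0\int_0^{\operatorname{arsinh}(W/\Delta)}s\coth s\,ds$. The dependence on $\varepsilon$ follows from the principal-value integral $\int d\xi\,[2E(\varepsilon-\xi)]^{-1}=\operatorname{arsinh}(\varepsilon/\Delta)/\sqrt{\varepsilon^2+\Delta^2}$.

For two sectors, the allowed gaps lie between the zero of $B_x-B_y$ and the zero of $\Delta_xB_x-\Delta_yB_y$. With $\beta=0.04$, $W=0.25$ eV and $\sqrt{\Delta_x\Delta_y}=25$ meV, this gives

$$
0.84<\Delta_y/\Delta_x\le1.19 .
\tag{17}
$$

MD gives the upper end, and the hot-spot kernel gives $0.94$. An anisotropy of 20% is at the edge of what this model allows.

The gaps of Ref. [3] are excluded over a wide range of parameters. Take any $W\ge0.2$ eV and any saddle energies with $|\varepsilon|\le30$ meV, and put $\ell=\ln(2W/44\ \text{meV})>2.2$. Equation (16) gives

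$$
B(29)-B(44)>0.83\,\ell-0.66>0,\qquad 44B(44)-29B(29)>15\ell^2-24.2\,\ell+1>0 .
$$

The smaller gap has the larger $\chi$ and the smaller $|F|$. Hence $M<0$, whichever antinode carries it.

We turn to the penetration depth, for which we use the lattice description at $T=0$. Giving the pairs a small momentum $2\mathbf q$ replaces $\xi_{\mathbf k}$ by $(\xi_{\mathbf k+\mathbf q}+\xi_{\mathbf k-\mathbf q})/2$ in the ground-state energy. Apart from the lattice constants, $\lambda_\alpha^{-2}$ is therefore proportional to

$$
D_\alpha=\sum_{\mathbf k}n_{\mathbf k}\,\frac{\partial^2\xi_{\mathbf k}}{\partial k_\alpha^2},\qquad n_{\mathbf k}=1-\frac{\xi_{\mathbf k}}{E_{\mathbf k}} .
$$

(The expression printed in Ref. [10] is the thermal quasiparticle term, which vanishes at $T=0$.) Put $d_{\mathbf k}=\cos k_x-\cos k_y$, $\bar E=(E+E')/2$ and $Q=-\sum n_{\mathbf k}d_{\mathbf k}$. For the band (2) with $\beta>0$ and any tetragonal interaction,

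$$
D_y-D_x=2t\beta\sum_{\mathbf k}n_{\mathbf k}\cos k_y+2tQ,\qquad
0\le Q\le t\beta\sum_{\mathbf k:\,n\ne n'}\frac{d_{\mathbf k}^2}{\bar E_{\mathbf k}} .
\tag{18}
$$

*The upper limit is reached if and only if the MD condition holds.*

The first relation follows by differentiating Eq. (2). For the second, put $c=\xi/E$, so that $M=\frac12\sum_{\mathbf k}(E-E')(c^2-c'^2)$. We have

$$
\xi-\xi'=2t\beta d=\bar E(c-c')+\tfrac12(E-E')(c+c').
$$

Multiplying by $c-c'$ and summing gives

$$
4t\beta Q=\sum_{\mathbf k}\bar E\,(c-c')^2+M .
\tag{19}
$$

Thus $Q\ge0$. The Schwarz inequality and $M\ge0$ then give

$$
(4t\beta Q)^2\le\sum\bar E(c-c')^2\sum_{n\neq n'}\frac{(2t\beta d)^2}{\bar E}\le4t\beta Q\sum_{n\neq n'}\frac{(2t\beta d)^2}{\bar E},
$$

which is the upper limit. Equality requires $M=0$. Conversely, Eq. (4) makes every term of $M$ vanish. Then $\xi-\xi'=\bar E(c-c')$ wherever $c\ne c'$, and both steps are equalities.

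A gap that did not respond to the distortion would give $Q\simeq t\beta\sum d^2\Delta^2/E^3$. For a smooth density of states, the energy integral of $\Delta^2/E^3$ is 2 and that of $1/E$ is $2L$. At weak coupling, no interaction can therefore enhance this band term by more than a factor of about $L$.

Finally we consider the c-axis junction with lead. With the Ambegaokar–Baratoff expression [15] used in Ref. [10], the current at $T=0$ is proportional to

$$
J=\sum_ij_i(\Delta_i),\qquad
j_i(\Delta)=\int_0^\infty\frac{d\omega}{\sqrt{\omega^2+\Delta_{\rm Pb}^2}}\int d\xi\,\frac{N_i(\xi)\,\Delta}{\omega^2+\xi^2+\Delta^2}.
$$

We fix $\Delta_d$, nonzero in every cell, and work to first order in the distortion and the admixture. Then

$$
J=J_b+\sum_i p_iu_i,\qquad J_b=\sum_i j_i(\Delta_{d,i}),\qquad p_i=\Delta_{d,i}\,\frac{dj_i}{d\Delta}(\Delta_{d,i}).
$$

The term $J_b$ comes from the band alone and is present even for a pure d-wave gap. Completing the square turns Eq. (11) into the ellipsoid

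$$
\sum A\,[u-(1-2\gamma)\rho]^2\le\sum A\rho^2,\qquad A=\chi\Delta_d^2\,\gamma(1-\gamma),\qquad\rho=\frac{\eta}{2\gamma(1-\gamma)} .
$$

The Schwarz inequality now yields

$$
\Big|\,J-J_b-\sum(1-2\gamma)\,p\rho\,\Big|\le\Big(\sum A\rho^2\Big)^{1/2}\Big(\sum\frac{p^2}{A}\Big)^{1/2}.
\tag{20}
$$

Every value inside this interval occurs. Indeed, $u-(1-2\gamma)\rho$ may be taken proportional to $p/A$, which is odd under $R$ as required. Inside the ellipsoid $M>0$, and Eq. (8) supplies the interaction.

Within BCS theory, whether a distorted band can account for a real s+d gap with tetragonal pairing is thus decided by the sign of one number, which can be evaluated from the measured band and gap. Momentum decoupling is the extreme case, and purely repulsive pairing lacks its amplification of an isotropic s component.

These conclusions concern clean systems with static interactions, and we have not treated retardation. The bounds hold for all kernels, but the one in Eq. (8) need not depend only on the momentum transfer. The numbers in Eq. (17) and the exclusion of the ratio 1.5 belong to the two-sector model, which neglects the bilayer splitting and the variation of the gap within a lobe. If a resolved measurement confirms $M<0$, the pairing interaction must itself be orthorhombic, by at least the amount in Eq. (9).

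&nbsp;

[1] A. G. Sun, D. A. Gajewski, M. B. Maple and R. C. Dynes, Phys. Rev. Lett. **72**, 2267 (1994).

[2] D. N. Basov *et al.*, Phys. Rev. Lett. **74**, 598 (1995).

[3] D. H. Lu *et al.*, Phys. Rev. Lett. **86**, 4370 (2001); cond-mat/0103047.

[4] H. J. H. Smilde *et al.*, Phys. Rev. Lett. **95**, 257001 (2005); cond-mat/0510694.

[5] J. R. Kirtley *et al.*, Nature Phys. **2**, 190 (2006).

[6] W. A. Atkinson, J. P. Carbotte and C. O'Donovan, Turk. J. Phys. **20**, 670 (1996); W. A. Atkinson, Phys. Rev. B **59**, 3377 (1999).

[7] N. M. Plakida and V. S. Oudovenko, cond-mat/0001401.

[8] R. M. Fernandes and A. J. Millis, Phys. Rev. Lett. **111**, 127001 (2013); J. Kang, A. F. Kemper and R. M. Fernandes, Phys. Rev. Lett. **113**, 217001 (2014).

[9] A. Talkachov and E. Babaev, arXiv:2509.19137.

[10] G. Varelogiannis, cond-mat/9705114.

[11] C. Hainzl and R. Seiringer, J. Math. Phys. **57**, 021101 (2016); arXiv:1511.01995.

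[12] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[13] A. J. Millis, H. Monien and D. Pines, Phys. Rev. B **42**, 167 (1990).

[14] O. V. Dolgov, I. I. Mazin, D. Parker and A. A. Golubov, Phys. Rev. B **79**, 060502(R) (2009); arXiv:0810.1476.

[15] V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963).
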